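\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\rr}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\calT}{\mathcal T}
\newcommand{\calH}{\mathcal H}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}

\begin{document}
\title[Triods and the Allen--Cahn equation]{Triods as limits of the vector-valued Allen--Cahn equation: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of arXiv:0706.3299 asserts that solutions of a three-well Allen--Cahn system stay uniformly close to an explicit approximation built on a triod moving by curvature. We show that this is false as stated. For the same potentials and data, we give a short proof that uniform convergence does hold outside every neighborhood of a smooth triod. In particular the triod is the limiting interface.
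\end{abstract}
\maketitle

\section{Introduction}

The transition layers of an Allen--Cahn system with three wells are expected to follow a triod moving by curve shortening flow. We prove this by a calibration argument in space-time, and we show that a stronger published claim cannot hold.

Given a planar domain $\Omega$ and a potential $W:\rr^2\to[0,\infty)$ with three zeros, the problem is
\begin{align}
\partial_tu_\eps-\Delta u_\eps+\eps^{-2}\nabla W(u_\eps)&=0&&\text{in }Q=\Omega\times(0,T),\label{ac}\\
u_\eps&=v_\eps&&\text{for }t=0\text{ and for }x\in\partial\Omega.\label{data}
\end{align}
Here $v_\eps$ is made of one-dimensional profiles along the arcs of a given triod and a stationary junction profile at its vertex.

For the scalar equation, convergence to mean curvature flow is classical \cite{Ch,ESS,I1}. For three wells, Bronsard and Reitich \cite{BR} derived the flow of triods formally and solved it for short times; see also \cite{MNT}. Laux and Simon \cite{LS} proved convergence assuming that the energies converge. Fischer and Marveggio \cite{FM} removed this assumption for smooth flows and obtained a rate, using the calibrations constructed in \cite{FHLS}. Their hypotheses exclude $C^2$ potentials with nondegenerate wells. Laux and Takasao \cite{LT} obtain a Brakke flow for a special $\eps$-dependent potential. For general potentials, Dai, Fu, Wang and Wang \cite{DFWW} derive an evolution law for the limiting energy, without identifying the motion of the phases.

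Much earlier, S\'aez Trumper \cite[Theorem 2.1]{S} had asserted that
\begin{equation}\label{claim}
\lim_{\eps\to0}\ \sup_{\Omega\times[0,T]}|u_\eps-v_\eps|=0 .
\end{equation}
\emph{This statement is false} (Corollary \ref{cor2}), \emph{so we do not reprove it at full strength.} Heuristically, a moving junction changes the balance of forces by $O(\eps)$. The arcs are then displaced by $O(\eps)$, which is the width of the layers. We prove instead that \eqref{claim} holds once any neighborhood of the triod is removed (Theorem \ref{main}). This gives the geometric conclusion announced in \cite{S} (Corollary \ref{cor1}). We know of no earlier valid proof for these potentials. No lemma of \cite{S} is used; in particular we do not use the $\eps$-independent stability estimate \cite[Lemma 2.1]{S} on which the argument there rests.

The proof of Theorem \ref{main} starts from one observation. The conservation laws of \eqref{ac} say that a certain Modica--Mortola functional \emph{in space-time} equals the initial energy. The standard lower bound \cite{Ba} then controls a weighted area of the limiting partition, and a paired calibration in the sense of \cite{LM} shows that only the triod has so little area. No spectral estimate, varifold or discrepancy estimate is needed. The calibration adapts the vector fields and distance weights of \cite{FHLS}, which with \cite{FM} is the closest earlier work, but it is built here from scratch. Viewing the flow as a weighted minimal surface in space-time is in the spirit of \cite{I2}.

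Section \ref{not} contains the notation and the statements. Theorem \ref{main} is proved in Section \ref{pf1}. The obstruction to \eqref{claim} and the corollaries are proved in Section \ref{pf2}, and Section \ref{fin} lists open problems.

\section{Notation and Results}\label{not}

Indices are taken modulo 3, $R_\theta$ is the rotation by $\theta$, and $J=R_{\pi/2}$. We write $O(\eps^\infty)$ for a quantity that is $O(\eps^m)$ for every $m$. As in \cite{S}, the potential is $C^3$ and satisfies:
\begin{enumerate}
\item[(W1)] its local minima are three points $c_1,c_2,c_3$, at which it vanishes;
\item[(W2)] $\nabla^2W(c_j)>0$;
\item[(W3)] for large $|u|$, $W(u)$ is comparable to $|u|^p$ for some $p\ge2$;
\item[(W4)] $W(c_j+h)=|h|^2+O(|h|^3)$, and $\nabla^2W(u)>0$ for large $|u|$.
\end{enumerate}
Let $\Gamma$ be the distance defined by the length element $\sqrt{2W}\,|du|$, and let $\sigma_i=\Gamma(c_i,c_{i+1})$. The angles at the junction are those between pairwise nonparallel unit vectors $\bar\tau_i$, ordered counterclockwise, such that
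\begin{equation}\label{young}
\sigma_1\bar\tau_1+\sigma_2\bar\tau_2+\sigma_3\bar\tau_3=0 .
\end{equation}
This is the sine law of \cite{S}. Put $\bar n_i=J\bar\tau_i$. As in \cite{S}, the following profiles are taken as given.
\begin{itemize}
\item Solutions of $\zeta_i''=\nabla W(\zeta_i)$ that tend exponentially to $c_i$ at $-\infty$ and to $c_{i+1}$ at $+\infty$, and that are shortest paths for $\Gamma$. Thus
\begin{equation}\label{zeta}
|\zeta_i'|^2=2W(\zeta_i)=\big(\Gamma(c_i,\zeta_i)\big)',\qquad \int_\rr|\zeta_i'|^2=\sigma_i .
\end{equation}
\item A solution $u_*(y)$ of $\Delta u_*=\nabla W(u_*)$ on $\rr^2$ that approaches $\zeta_i(y\cdot\bar n_i)$ in a sector around $\bar\tau_i$, and the corresponding well in each remaining sector. The errors and their first two derivatives decay faster than any power of $|y|$.
\end{itemize}

Let $\Omega$ be bounded, smooth and simply connected, with outer normal $N$. A \emph{triod} $\calT(t)$ consists of three regular embedded arcs $\gamma^i(\cdot,t)$, smooth on $[0,1]\times[0,T]$, with $\gamma^i_t=\gamma^i_{\lambda\lambda}/|\gamma^i_\lambda|^2$. They start at a point $O(t)\in\Omega$ with tangents $R_{\theta(t)}\bar\tau_i$ and are otherwise disjoint. They meet $\partial\Omega$ only at their endpoints $P^i(t)$, and do so transversally. We use the following notation.
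\begin{itemize}
\item $s$ is arclength from $O$, $\tau_i=\partial_s\gamma^i$, $n_i=J\tau_i$ and $\partial_s\tau_i=k_in_i$.
\item $\Omega_j(t)$ are the three closed regions, labeled so that $n_i$ points from $\Omega_i$ into $\Omega_{i+1}$. Their characteristic functions are $\bar\chi_j$, and $\bar u=\sum c_j\bar\chi_j$.
\item $d_i$ is a smooth function that near $\gamma^i$ is the signed distance to a smooth prolongation of $\gamma^i$, with $\nabla d_i=n_i$ on $\gamma^i$. We put $z_i=\zeta_i(d_i/\eps)$.
\item $r=|x-O(t)|$, $D_i=\dist(x,\gamma^i(\cdot,t))$ and $D=\min_iD_i$.
\item $V_i=\{D_i\le\delta_0r\}\subset\overline Q$ is a thin wedge around $\gamma^i$, with $\delta_0$ small and fixed.
\end{itemize}

On $\{r\ge\eps^\rho/2\}$, where $\frac12<\rho<1$, let $\phi_\eps$ be a $C^4$ map equal to $z_i$ in $V_i$ and to $\bar u$ outside the wedges, up to errors $O(\eps^\infty)$ in $C^2$. The partitions of unity in \cite{S} produce such a map. Let $\eta_1$ be a smooth cut-off, equal to 1 on $B_{1/2}$ and to 0 outside $B_1$. The approximate solution is
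\[
v_\eps=\eta_1\Big(\frac{x-O}{\eps^\rho}\Big)\,u_*\Big(R_{-\theta}\frac{x-O}{\eps}\Big)+\Big(1-\eta_1\Big(\frac{x-O}{\eps^\rho}\Big)\Big)\phi_\eps .
\]

\begin{teo}\label{main}
For every triod and every $\delta>0$, the solution of \eqref{ac}--\eqref{data} satisfies
\[
\lim_{\eps\to0}\ \sup\big\{|u_\eps-v_\eps|(x,t):(x,t)\in\overline Q,\ \dist(x,\calT(t))\ge\delta\big\}=0 .
\]
\end{teo}

\begin{rem}\label{conv}
We have adjusted the sign and a factor in the equation for $\zeta_i$ in \cite{S} to match \eqref{ac}. The $\zeta_i$ are minimizing, as in \cite{S2}, from which \cite{S} takes $u_*$. We do not order the angles; \cite{S} lists them increasingly but also applies the theorem to equal angles. The paper \cite{S} treats the $d_i$ as smooth without specifying the regularity of the triod. Smoothness up to $t=0$ and transversality are our explicit assumptions. The counterexamples below satisfy them.
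\end{rem}

The obstructions to taking $\delta=0$ are the numbers
\[
\kappa=\int_{\rr^2}\Big(\tfrac12|\nabla u_*|^2-W(u_*)\Big),\qquad \mu_i=\int_\rr z\,|\zeta_i'(z)|^2\,dz .
\]
The first integral converges absolutely by \eqref{zeta} and the asymptotics of $u_*$.

\begin{teo}\label{obs}
There are a convex domain and a translating triod, depending only on the $\bar\tau_i$, with the following property. If $\frac23<\rho<1$ and \eqref{claim} holds along some sequence $\eps\to0$, then $\kappa=\mu_1=\mu_2=\mu_3=0$.
\end{teo}

The two theorems have the following consequences.

\begin{cor}\label{cor1}
For every triod and every small $\beta>0$, the sets $\{x:\min_j|u_\eps(x,t)-c_j|\ge\beta\}$ converge to $\calT(t)$ in Hausdorff distance, uniformly for $t\in[0,T]$.
\end{cor}

\begin{cor}\label{cor2}
Take the triod of Theorem \ref{obs} and $\frac23<\rho<1$.
\begin{enumerate}
\item[(a)] For any $W$, $\zeta_i$, $u_*$ as above, whatever the angles, \eqref{claim} fails for a suitable translate of the profiles.
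\item[(b)] Identify $\rr^2$ with $\mathbb C$, let the $c_j$ be the cube roots of unity, and put
\[
W_0=\tfrac12|u|^4-\tfrac13\operatorname{Re}u^3-\tfrac12|u|^2+\tfrac13,\qquad U(y)=\nabla\log\sum_j\exp(c_j\cdot y).
\]
Then $W=\frac23W_0$ and $u_*(y)=U(\sqrt{2/3}\,y)$ satisfy all the hypotheses, and \eqref{claim} fails for $u_*$ and for each of its translates.
\end{enumerate}
\end{cor}

The solution $U$ is known from \cite{KS,G}. By \cite[Theorem 1.2]{G} it is, up to rigid motions, the only bounded minimizing triple junction for $W_0$. So \eqref{claim} cannot be repaired by normalizing the profiles or by choosing another minimizer.

\medskip
We now collect the standard facts we need, writing $u,v$ for $u_\eps,v_\eps$.

\emph{Bounds.} By (W3) and (W4), $u\cdot\nabla W(u)>0$ for large $|u|$. The maximum principle for $|u|^2$ then gives a unique global solution, with $|u|\le C$. We apply the interior and boundary $W^{2,1}_p$ estimates for the heat equation \cite[Chapter IV]{LSU} in the variables $(x/\eps,t/\eps^2)$. They show that $\eps\nabla u$ is bounded and H\"older continuous in these variables on $\overline Q$, uniformly in $\eps$.

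\emph{Conservation laws.} Put $e=e(u)=\frac\eps2|\nabla u|^2+W(u)/\eps$ and $S_{kl}=e\,\delta_{kl}-\eps\,\partial_ku\cdot\partial_lu$. Then
\begin{equation}\label{laws}
\partial_te=\dv(\eps u_t\cdot\nabla u)-\eps|u_t|^2,\qquad \dv S=-\eps u_t\cdot\nabla u,\qquad \operatorname{tr}S=2W(u)/\eps .
\end{equation}

\emph{The approximate solution.} Near $O$, the function $d_i$ differs from its linear part by $O(r^2)$. Hence, for every $m$,
\begin{gather}
|v-\bar u|+\eps|\nabla v|+\eps^2|\nabla^2v|+\eps^2|v_t|\le C_m(1+D/\eps)^{-m},\label{v1}\\
|v-z_i|+\eps|\nabla(v-z_i)|\le \frac{C_m}{(1+r/\eps)^{m}}+\frac{C_m\,\eps^{2\rho-1}\mathbf 1_{\{r\le\eps^\rho\}}}{(1+D/\eps)^{m}}\quad\text{in }V_i.\label{v2}
\end{gather}
Consequently, at each time and for $R\ge1$,
\begin{equation}\label{v3}
\int_{V_i\cap\{r\ge R\eps\}}|e(v)-e(z_i)|\,dx\le C\eps/R+C\eps^{3\rho-1}.
\end{equation}
In particular $\int_\Omega e(v)\,dx\to L(t):=\sum_i\sigma_i\operatorname{length}\gamma^i(\cdot,t)$.

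\emph{Two facts on measures.} Let $\bar\nabla$ and $\Div$ be the gradient and divergence in $(x,t)$. If $\chi_1,\chi_2,\chi_3\in BV(Q)$ are characteristic functions with sum 1, so are their traces on $\partial Q$. Moreover, the measures $\mathfrak m_j=\bar\nabla\chi_j$ have the form
\begin{equation}\label{struct}
\mathfrak m_j=\mathbf n_{j-1}\,\calH^2|_{\Sigma_{j-1}}-\mathbf n_j\,\calH^2|_{\Sigma_j}
\end{equation}
with disjoint sets $\Sigma_i$ and unit vector fields $\mathbf n_i$ \cite[Theorems 3.87 and 4.17]{AFP}. Next, let $\Phi(x,t,P)\ge0$ be continuous, and convex and positively 1-homogeneous in $P$. Reshetnyak's theorem \cite[Theorem 2.38]{AFP} says that $\int\Phi(x,t,d\mathfrak m/d|\mathfrak m|)\,d|\mathfrak m|$ is weak-$*$ lower semicontinuous in $\mathfrak m$.

\section{Proof of Theorem \ref{main}}\label{pf1}

We first extend the tangent angle and the velocity of the triod to all of $\overline Q$.

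\begin{lem}\label{fields}
There are a function $\vartheta$ and a planar vector field $B$, both in $C^{1,1}(\overline Q)$, such that $B$ is tangent to $\partial\Omega$, $B(O(t),t)=O'(t)$, and
\[
R_\vartheta\bar n_i=n_i\ \text{ on }\gamma^i,\qquad \partial_td_i+B\cdot\nabla d_i=0\ \text{ in }V_i .
\]
\end{lem}

\begin{proof}
Take a smooth partition of unity $\omega_1,\omega_2,\omega_3$ on $\{r>0\}$ with $\omega_i=1$ on $V_i$, depending near $O$ only on the direction of $R_{-\theta}(x-O)$. Its derivatives of order $l$ are $O(r^{-l})$. Suppose that smooth maps $F_1,F_2,F_3$ have the same value and spatial gradient at $O(t)$ for all $t$. Then $F_i-F_1=O(r^2)$, so $\sum\omega_iF_i=F_1+\sum\omega_i(F_i-F_1)$ is $C^{1,1}$. It equals $F_i$ on $V_i$. We apply this twice.

The angle from $\bar n_i$ to $n_i$ is a function on $\gamma^i$. At $O$ its value is $\theta$ and its derivative is $k_i=O'\cdot n_i=-JO'\cdot\tau_i$. So it has a smooth extension $F_i$ with gradient $-JO'$ at $O$. Gluing these gives $\vartheta$.

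Let $\hat B$ be a smooth field equal to $O'+\theta'J(x-O)$ near $O$ and to zero near $\partial\Omega$. Differentiating $d_i(O(t),t)=0$ and $\nabla d_i(O(t),t)=R_{\theta(t)}\bar n_i$ shows that $\partial_td_i+\hat B\cdot\nabla d_i$ and its gradient vanish at $O$. By transversality there is a smooth field $b_i$, tangent to $\partial\Omega$, with $b_i\cdot\nabla d_i=1$ in $V_i$. Gluing the fields $F_i=\hat B-(\partial_td_i+\hat B\cdot\nabla d_i)b_i$ gives $B$.
\end{proof}

Write $\dot f=f_t+B\cdot\nabla f$, and let $M$ be the Jacobian matrix of $B$, so that $Mp=(p\cdot\nabla)B$. The flow of $B$ transports the arcs and the regions $\Omega_j$, and over a time $h$ it changes distances by a factor at most $\exp(C|h|)$. Therefore $w_j=\dist(x,\Omega_j(t))$ is Lipschitz on $\overline Q$, and
\begin{equation}\label{transport}
|\dot w_j|\le Cw_j\ \text{ a.e.},\qquad L'=\sum_i\sigma_i\int_{\gamma^i}\tau_i\cdot M\tau_i\,ds .
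\end{equation}
We also have
\begin{equation}\label{dist}
D_i\le C(w_i+w_{i+1}).
\end{equation}
Indeed, join the points of $\Omega_i$ and $\Omega_{i+1}$ nearest to $x$ by a path in $\overline\Omega$ of length at most $C(w_i+w_{i+1})$. The path meets either $\gamma^i$ or both of the other arcs. In the second case it passes within $C(w_i+w_{i+1})$ of $O$, because $r\le C(D_{i-1}+D_{i+1})$.

\medskip\noindent{\bf A functional in space-time.}
Let $E(t)=\int_\Omega e\,dx$. Integrate the first law in \eqref{laws} and test the second with $B$. This gives
\begin{equation}\label{energy}
E'+\int_\Omega(\eps u_t\cdot\dot u-S:M)=\int_{\partial\Omega}\eps\dot u\cdot\partial_Nu=O(\eps^\infty),
\end{equation}
since $\dot u=\dot v=O(\eps^\infty)$ on $\partial\Omega$ by Lemma \ref{fields}. By Gronwall's inequality,
\begin{equation}\label{bound}
\sup_tE+\int_Q\eps|u_t|^2\le C .
\end{equation}

For a large constant $\Lambda_0\ge2/T$ put
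\[
g=(1-t/T)^{\Lambda_0T},\qquad \Lambda=-g'/g\ge\Lambda_0,\qquad a=\Lambda-\dv B .
\]
For $P=(p,p_0)\in\rr^2\times\rr$ write $\pi=p_0+B\cdot p$, and define the quadratic form
\[
q(P)=a|p|^2+2p\cdot Mp+2\pi(\pi-B\cdot p).
\]
If $\Lambda_0$ is large, then $a\ge\Lambda/2\ge1$ and $q(P)\ge\frac\Lambda2|p|^2+\pi^2$. Multiply \eqref{energy} by $g$ and integrate in time. With $q(\bar\nabla u)$ summed over the components of $u$, the result is
\begin{equation}\label{MM}
\int_Qg\Big(\frac\eps2\,q(\bar\nabla u)+\frac a\eps W(u)\Big)=E(0)+O(\eps^\infty)\longrightarrow L(0).
\end{equation}
The area integrand associated with this functional is $\Phi(x,t,P)=g\sqrt{a\,q(P)}$. It is continuous up to $t=T$, where it vanishes.

\medskip\noindent{\bf The calibration.}

\begin{lem}\label{cal}
If $\Lambda_0$ is large, there are Lipschitz fields $Y_j:\overline Q\to\rr^3$, vanishing at $t=T$, such that
\begin{enumerate}
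\item[(i)] $(Y_{i+1}-Y_i)\cdot P\le\sigma_i\Phi(P)$ for all $P$;
\item[(ii)] $\Div Y_j\le-gw_j$ a.e., and $\Div Y_j=0$ a.e.\ where $\bar\chi_j=1$;
\item[(iii)] $\sum_j\int_QY_j\cdot\bar\nabla\bar\chi_j=L(0)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{young} there is a triangle whose vertices satisfy $A_{i+1}-A_i=\sigma_i\bar n_i$. Place its circumcenter at the origin, so that $A_{i+1}\cdot\bar n_i=-A_i\cdot\bar n_i=\sigma_i/2$. Put $\xi_j=R_\vartheta A_j$ and, for a constant $K$, define $Y_j$ by
\[
Y_j\cdot P=g\big[(a-Kw_j^2)\xi_j+M\xi_j-\dot\xi_j\big]\cdot p+g\,(\dv\xi_j+w_j)\,\pi .
\]

(i) Let $\nu=R_\vartheta\bar n_i=(\xi_{i+1}-\xi_i)/\sigma_i$. Let $\hat\nu$ be the vector $P$ with $p=\nu$ and $\pi=0$. The bilinear form of $q$ satisfies
\[
q(\hat\nu,P)=(a\nu+M\nu+M^{\mathsf T}\nu)\cdot p-(B\cdot\nu)\,\pi .
\]
So the linear form $\ell=(Y_{i+1}-Y_i)/(g\sigma_i)$ equals $q(\hat\nu,\cdot)+f$, where
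\begin{align*}
f(P)={}&-(\dot\nu+M^{\mathsf T}\nu)\cdot p+(\dv\nu+B\cdot\nu)\,\pi\\
&+\sigma_i^{-1}\big[(w_{i+1}-w_i)\,\pi-K(w_{i+1}^2\xi_{i+1}-w_i^2\xi_i)\cdot p\big].
\end{align*}
The two coefficients on the first line are Lipschitz and vanish on $\gamma^i$. For the first, take the gradient of $\dot d_i=0$ and recall that $\nu=\nabla d_i$ along the flow lines in $\gamma^i$. For the second, $|\nu|=1$ gives $\dv\nu=-k_i=-B\cdot\nu$ on $\gamma^i$.

Put $w^2=w_i^2+w_{i+1}^2$, and let $\|\cdot\|$ be the norm dual to $\sqrt q$. By \eqref{dist},
\[
\|f\|^2\le C_0(1+K^2/\Lambda_0)\,w^2,
\]
with $C_0$ independent of $K$ and $\Lambda_0$. Since $\dot\nu\cdot\nu=0$, we have $f(\hat\nu)=-\nu\cdot M\nu-Kw^2/2$. Also $q(\hat\nu)=a+2\nu\cdot M\nu$. Thus
\[
\|\ell\|^2=q(\hat\nu)+2f(\hat\nu)+\|f\|^2=a-Kw^2+\|f\|^2\le a
\]
if $K=2C_0$ and $\Lambda_0\ge K^2$. This is (i).

(ii) The part of $Y_j$ that does not contain $w_j$ is
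\[
\big(-\partial_t(g\xi_j),\ \dv(g\xi_j)\big)+g\Big(\sum_l\partial_l(\xi_j^lB-B^l\xi_j),\ 0\Big).
\]
Both summands are divergence free in the sense of distributions. Hence
\[
\Div Y_j=g\big(\dot w_j-aw_j-K\dv(w_j^2\xi_j)\big)=g\big(-a+O(1+K)\big)w_j
\]
by \eqref{transport}. This gives (ii) for large $\Lambda_0$.

(iii) On the surface swept out by $\gamma^i$ we have $\bar\nabla\bar\chi_{i+1}=-\bar\nabla\bar\chi_i=\hat\nu\,ds\,dt$, and $\ell(\hat\nu)=a+n_i\cdot Mn_i=\Lambda-\tau_i\cdot M\tau_i$. By \eqref{transport}, the sum in (iii) equals $\int_0^Tg(\Lambda L-L')\,dt=L(0)$.
\end{proof}

\medskip\noindent{\bf Identification of the limit.}
The $\sigma_i$ are the sides of a nondegenerate triangle, so $\sigma_i=\varrho_i+\varrho_{i+1}$ with all $\varrho_j>0$. Define
\[
\chi_j^\eps=\big(1-\Gamma(c_j,u)/\varrho_j\big)_+ .
\]
At each point at most one of these functions is positive. In every direction $\varrho_j|\partial\chi^\eps_j|\le\sqrt{2W(u)}\,|\partial u|$. Diagonalizing $q$, we obtain
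\begin{equation}\label{point}
\sum_j\varrho_j\Phi(\bar\nabla\chi_j^\eps)\le g\sqrt{2aW(u)\,q(\bar\nabla u)}\le g\Big(\frac\eps2\,q(\bar\nabla u)+\frac a\eps W(u)\Big).
\end{equation}
By \eqref{bound}, the $\chi^\eps_j$ are bounded in $BV(Q)$ and $W(u)\to0$ in $L^1$. So every sequence $\eps\to0$ has a subsequence along which they converge in $L^1$ to characteristic functions $\chi_j\in BV(Q)$ with sum 1.

On the initial and lateral boundary, $\chi_j^\eps\to\bar\chi_j$ by \eqref{data}. We ignore the face $t=T$, where $\Phi$ and $Y_j$ vanish. Integration by parts shows that the $\bar\nabla\chi^\eps_j$, as measures on $\overline Q$, converge to
\[
\mathfrak m_j=\bar\nabla\chi_j+(\bar\chi_j-\chi_j)\,N_Q\,\calH^2|_{\partial Q},
\]
where $N_Q$ is the outer normal of $Q$. These measures again have the form \eqref{struct}, with parts of $\partial Q$ added to the $\Sigma_i$. Reshetnyak's theorem and \eqref{point} give, for every continuous $h\ge0$,
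\begin{equation}\label{lsc}
\liminf\int_Qh\,g\Big(\frac\eps2\,q(\bar\nabla u)+\frac a\eps W(u)\Big)\ge\sum_i\sigma_i\int_{\Sigma_i}h\,\Phi(\mathbf n_i)\,d\calH^2 .
\end{equation}
Take $h=1$. By \eqref{MM}, Lemma \ref{cal} and an integration by parts,
\begin{align*}
L(0)&\ge\sum_i\sigma_i\int_{\Sigma_i}\Phi(\mathbf n_i)\,d\calH^2\ \ge\ \sum_j\int Y_j\cdot d\mathfrak m_j\\
&=L(0)-\sum_j\int_Q(\chi_j-\bar\chi_j)\Div Y_j\ \ge\ L(0)+\sum_j\int_Qg\,w_j\chi_j .
\end{align*}
So each $\chi_j$ vanishes outside $\Omega_j$, which means $\chi_j=\bar\chi_j$. Thus $\Sigma_i$ is the surface swept out by $\gamma^i$, and equality holds throughout.

Now take $h=(1-D/\delta)_+$. The right side of \eqref{lsc} is still $L(0)$, so subtracting from \eqref{MM} gives $\int_Q(1-h)\,g\,e\to0$. Times near $T$ are controlled by \eqref{bound}. Since the sequence was arbitrary, we have proved
\begin{equation}\label{small}
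I(\delta):=\int_{\{D\ge\delta\}}e\,dx\,dt\longrightarrow0\qquad\text{for every }\delta>0 .
\end{equation}

\medskip\noindent{\bf Uniform convergence.}
It remains to turn \eqref{small} into a pointwise statement. We follow the clearing-out method of Bethuel \cite{Be} (see also \cite{DFWW}), which combines a truncation near the wells with a Pohozaev identity.

Fix $\delta_1\in(0,1]$, and let $\delta\ge\delta_1$ and $0<h\le1$. Constants may depend on $\delta_1$ but not on $\delta$ or $h$. On $\{D\ge\delta_1\}$ the data equal $\bar u+O(\eps^\infty)$, with their derivatives. Put $H(\delta)=\sup_t\int_{\{D\ge\delta\}}e\,dx$. Testing the first law in \eqref{laws} with the square of $\min\{1,(D-\delta)_+/h\}$ gives
\begin{equation}\label{loc}
H(\delta+h)+\int_{\{D\ge\delta+h\}}\eps|u_t|^2\,dx\,dt\le Ch^{-2}I(\delta)+O(\eps^\infty).
\end{equation}

Now fix a time, and set
\[
\eta=\min\{1,(D-\delta-2h)_+/h\},\qquad \mathcal R=\int_{\{D\ge\delta+h\}}\big(e/h+\eps|u_t|^2\big)\,dx .
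\]
Choose $\beta_0$ so that the discs $|y-c_j|\le2\beta_0$ are disjoint and $\nabla W(y)\cdot(y-c_j)\ge W(y)$ in them. Write $[u]=\min_j|u-c_j|$ and $\Pi=\int_{\{[u]\ge\beta_0\}}\eta\,W(u)/\eps$. By the gradient bound, $e\le CW(u)/\eps$ on $\{[u]\ge\beta_0\}$.

For $\beta\le\beta_0$, let $F(y)$ point radially away from the nearest well. Its length is $\min\{[y],\beta\}$ for $[y]\le\beta_0$, decreases linearly to zero at $[y]=2\beta_0$, and is zero beyond. Then $|F|\le C\sqrt W$. The quantity $\eps\nabla u:\nabla(F(u))+\nabla W(u)\cdot F(u)/\eps$ is at least $e$ where $[u]<\beta$. It is nonnegative where $[u]<\beta_0$, and at least $-C\beta W(u)/\eps$ elsewhere. Testing \eqref{ac} with $\eps\eta F(u)$ therefore gives
\begin{equation}\label{trunc}
\int_{\{[u]<\beta\}}\eta\,e\le C_1\beta\,\Pi+C\eps\mathcal R+O(\eps^\infty),
\end{equation}
with $C_1$ independent of $\beta$.

Fix $\beta\le\beta_0$ with $C_1\beta\le\frac12$, and let $Z=\{\eta>0,\ [u]\ge\beta\}$. By the gradient bound, a disc of radius $c\eps h$ centered in $Z$ carries energy at least $c'\eps h^2$. Taking a maximal disjoint family of such discs, we cover the projection of $Z$ on each axis by intervals of total length at most $CH(\delta+h)/h$. Let $X=(X_1(x_1),X_2(x_2))$, where $X_l(x_l)$ is the length of the part of the $l$-th cover lying below $x_l$. Then
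\[
\|X\|_\infty\le CH(\delta+h)/h,\qquad S:\nabla X=2W(u)/\eps\ \text{ on }Z,\qquad S:\nabla X\ge-2e\ \text{ elsewhere}.
\]
Extend $N$ smoothly to $\overline\Omega$ and test the second law in \eqref{laws} with $\eta(X+\|X\|_\infty N)$. On $\partial\Omega\cap\{\eta>0\}$ we have $SN=-\frac\eps2|\partial_Nu|^2N+O(\eps^\infty)$, so the boundary term is at most $O(\eps^\infty)$. Hence $\int\eta\,S:\nabla X\le C\|X\|_\infty\mathcal R+O(\eps^\infty)$, and so
\[
\Pi\le\int_{\{[u]<\beta\}}\eta\,e+C\|X\|_\infty\mathcal R+O(\eps^\infty).
\]
Insert \eqref{trunc} and absorb $C_1\beta\,\Pi$ on the left. Using \eqref{trunc} once more, with $\beta_0$ in place of $\beta$, we get
\[
\int_\Omega\eta\,e\le C\big(H(\delta+h)/h+\eps\big)\mathcal R+O(\eps^\infty).
\]
Integrating in time and using \eqref{loc},
\begin{equation}\label{iter}
I(\delta+3h)\le Ch^{-5}\big(I(\delta)+\eps\big)^2 .
\end{equation}

Put $I_l=I((2-2^{-l})\delta_1)$, and suppose that $I(2\delta_1)>\eps$. Then $I_l>\eps$ for all $l$, and \eqref{iter} gives $I_{l+1}\le C_2\,32^lI_l^2$. For small $\eps$ we have $32C_2I_0\le1$ by \eqref{small}. By induction $I_l\le32^{-l}I_0\to0$, a contradiction. So $I(2\delta_1)\le\eps$. Now \eqref{iter} gives $I(3\delta_1)\le C\eps^2$, and \eqref{loc} gives $H(4\delta_1)\le C\eps^2$.

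For any fixed $\beta>0$, a point with $[u]\ge\beta$ has energy at least $c\eps$ within distance $\eps$. Therefore $[u]\to0$ uniformly on $\{D\ge5\delta_1\}$, where $\delta_1$ is arbitrary. Finally, the flow line of $B$ through a point of $\{D\ge\delta\}$ stays in one region $\Omega_j$ and in $\{D\ge c\delta\}$. Along it $u$ starts near $c_j$, so it stays near $c_j$. Thus $u\to\bar u$ uniformly on $\{D\ge\delta\}$, and \eqref{v1} completes the proof. \qed

\section{Proof of Theorem \ref{obs} and of Corollaries \ref{cor1} and \ref{cor2}}\label{pf2}

\noindent{\bf The translating triod.}
Let $\ee=(1,0)$. Fix $\theta$ so that none of the vectors $R_\theta\bar\tau_i$ is horizontal. Solve $\gamma_{\lambda\lambda}=|\gamma_\lambda|^2\ee$ with $\gamma(0)=0$, taking for $\gamma_\lambda(0)$ the positive multiple of $R_\theta\bar\tau_i$ whose second component is $\pm b$. For small $b$ this gives three nearly straight arcs $\gamma_0^i$ on $[0,1]$, of length less than 1, which end transversally on the lines $x_2=\pm b$. They are pieces of grim reapers.

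Take $T=1$ and a smooth convex $\Omega$ with $(-2,3)\times(-b,b)\subset\Omega\subset\rr\times(-b,b)$. Then $\gamma^i=\gamma^i_0+t\ee$ is a triod. The flow equation holds up to the endpoints, $O'=\ee$ and $\theta'=0$, as required in \cite{S}.

Put $G=\exp(x_1-t)$, the usual weight for traveling fronts. On each arc $k_i=n_i\cdot\ee\ne0$, so $\partial_sk_i=-k_i\,\tau_i\cdot\ee$. Hence $Gk_i$ is constant, equal to $k_i(O)$.

In this section a dot means $\partial_t+\partial_1$. Let $\varphi$ be a smooth function of $x-t\ee$ that is constant near each $P^i$. From \eqref{laws},
\[
(Ge)\dot{}=\dv(G\eps\dot u\cdot\nabla u)-G\eps|\dot u|^2,\qquad \dv(GS)=G(e\,\ee-\eps\dot u\cdot\nabla u).
\]
Testing these with $\varphi$ and $\nabla\varphi$ gives
\begin{equation}\label{id}
\frac d{dt}\int_\Omega\varphi Ge=-\int_\Omega G\Big(\varphi\,\eps|\dot u|^2+(\Delta\varphi+\partial_1\varphi)e-\eps\nabla^2\varphi(\nabla u,\nabla u)\Big)+\mathcal B,
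\end{equation}
where $\mathcal B=\int_{\partial\Omega}G\,(\varphi\,\eps\dot u\cdot\partial_Nu-\varphi\,e\,\ee\cdot N+S\nabla\varphi\cdot N)$.

From now on we assume $\rho>\frac23$ and that \eqref{claim} holds along a sequence. We will evaluate \eqref{id} up to errors $o(\eps)$. All estimates are uniform in $t$.

\begin{lem}\label{decay}
For every $m$ we have $|u-v|+\eps|\nabla(u-v)|\le o(1)\,(1+D/\eps)^{-m}$. Moreover $\mathcal B=O(\eps^\infty)$.
\end{lem}

\begin{proof}
By \eqref{claim} and \eqref{v1} there is $R_0$ such that $|u-\bar u|\le\beta_0$ on $\{D\ge R_0\eps\}$. There $y=|u-\bar u|^2$ satisfies $y_t-\Delta y+c^2\eps^{-2}y\le0$. Suppose $D(x^0,t^0)=8l\ge2R_0\eps$. On the part of $\overline Q$ where $|x_k-x_k^0|\le l$ for $k=1,2$ and $t^0-l\le t\le t^0$, we have $D\ge4l$. On this set the maximum principle bounds $y$ by
\[
C\exp\Big(-\frac{cl}\eps\Big)\sum_k\cosh\frac{c(x_k-x^0_k)}\eps+C\exp\Big(-\frac{c^2(t-t^0+l)}{\eps^2}\Big)+\frac{C_m}{(1+l/\eps)^{2m}} .
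\]
Hence $|u-\bar u|\le C_m(1+D/\eps)^{-m}$. The local parabolic estimates and \eqref{v1} give the same bound for $\eps|\nabla u|$.

On the other hand, $\eps|\nabla(u-v)|\to0$ uniformly, by interpolation between \eqref{claim} and the H\"older bound on the gradient. The geometric mean of the two estimates gives the first assertion. Thus the integrand of $\mathcal B$ is $O(\eps^\infty)$ away from the $P^i$. Near them $\nabla\varphi=0$, $\ee\cdot N=0$ and $\dot u=\dot v=O(\eps^\infty)$.
\end{proof}

Let $R=R(\eps)\to\infty$ so slowly that $R\eps\to0$ and $R\,o(1)\to0$, for the $o(1)$ of Lemma \ref{decay} with $m=4$. Take cut-offs $0\le\psi_i\le1$ supported in $V_i\cap\{r\ge R\eps\}$, equal to 1 on $\{D_i\le\delta_0r/2,\ r\ge2R\eps\}$, with $|\nabla\psi_i|\le C/r$. Extend $\tau_i$ by $-J\nabla d_i$ and define
\begin{equation}\label{defect}
\mathcal D=\sum_i\psi_i\big(e(u)-\nabla d_i\cdot\nabla\Gamma(c_i,u)\big)\ \ge\ \sum_i\psi_i\,\frac\eps2|\partial_{\tau_i}u|^2 .
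\end{equation}

\begin{lem}\label{compare}
For $F\in C^1(\overline Q)$ we have $\int_\Omega F\,(e(u)-e(v))=\int_\Omega F\,\mathcal D+o(\eps)$.
\end{lem}

\begin{proof}
By \eqref{zeta}, $e(z_i)=\nabla d_i\cdot\nabla\Gamma(c_i,z_i)$ in $V_i$. So $e(u)-e(v)-\mathcal D$ equals
\[
\Big(1-\sum\psi_i\Big)\big(e(u)-e(v)\big)+\sum\psi_i\big(e(z_i)-e(v)\big)+\sum\psi_i\nabla d_i\cdot\nabla\big(\Gamma(c_i,u)-\Gamma(c_i,z_i)\big).
\]
The first term is supported where $r\le2R\eps$ or $D\ge\delta_0r/2$, so its $L^1$ norm is $o(1)R\eps=o(\eps)$. The second has $L^1$ norm $o(\eps)$ by \eqref{v3}, since $\rho>\frac23$.

Multiply the third term by $F$ and integrate by parts. The boundary term is $O(\eps^\infty)$ by \eqref{data}. On the support of $\psi_i$, Lemma \ref{decay} and \eqref{v2} give $|u-z_i|\le o(1)(1+D/\eps)^{-4}$. Since $\int_\Omega(1+|\nabla\psi_i|)(1+D/\eps)^{-4}\le C\eps$, this term also contributes $o(\eps)$.
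\end{proof}

\begin{lem}\label{expand}
Let $F$ be smooth and vanish near the $P^i$. In the coordinates $x=\gamma^i(s)+d\,n_i(s)$,
\[
\int_\Omega F\,e(v)=\sum_i\int_{\gamma^i}\Big[\sigma_iF+\eps\mu_i\,\partial_d\big((1-k_id)F\big)\Big]_{d=0}ds+\eps\kappa F(O)+o(\eps).
\]
\end{lem}

\begin{proof}
Let $e^0$ be the sum of the functions $e(z_i)=|\zeta_i'(d/\eps)|^2/\eps$, each restricted to a thin fixed strip $\{s>0,\ |d|<\delta\}$ along $\gamma^i$. The area element is $(1-k_id)\,ds\,dd$. By Taylor's formula in $d$, the integral $\int Fe^0$ equals the sum over $i$ above, up to $O(\eps^2)$.

In the variable $y=R_{-\theta}(x-O)/\eps$, the bounded function $\eps(e(v)-e^0)$ converges a.e.\ to
\[
\tfrac12|\nabla u_*|^2+W(u_*)-\sum_i\mathbf 1_{\{y\cdot\bar\tau_i>0\}}|\zeta_i'(y\cdot\bar n_i)|^2 .
\]
By \eqref{v1} and \eqref{v3} it converges in $L^1$. It remains to see that this limit has integral $\kappa$. The last sum has integral $l\sum\sigma_i+o(1)$ over $B_l$ as $l\to\infty$. Pohozaev's identity and the asymptotics of $u_*$ give
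\[
\int_{B_l}2W(u_*)=l\int_{\partial B_l}\Big(\tfrac12|\nabla u_*|^2+W(u_*)-|\partial_{|y|}u_*|^2\Big)=l\sum_i\sigma_i+o(1).
\]
So the last sum may be replaced by $2W(u_*)$ in the integral, which then equals $\kappa$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{obs}.}
Up to errors $O(\eps^\infty)$, the map $v$ is a function of $x-t\ee$, and its energy lies where $\Omega$ coincides with the strip. So $\int\varphi\,G\,e(v)$ is constant in time up to $O(\eps^\infty)$.

First take $\varphi=1$ in \eqref{id}. By Lemmas \ref{decay} and \ref{compare}, for every $t$,
\[
\int_\Omega G\,\mathcal D\,(x,t)\,dx+\int_0^t\!\!\int_\Omega G\,\eps|\dot u|^2=o(\eps).
\]
Both terms are nonnegative, so each is $o(\eps)$. By Lemma \ref{compare} we may now replace $e(u)$ by $e(v)$ against any fixed $C^1$ function, with an error $o(\eps)$.

Next choose functions $f_i(s)$, smooth and compactly supported inside the arcs, with $\int f_i\tau_i\,ds=-\ee$. Put $Z_i(s)=\ee+\int_0^sf_i\tau_i$, and near $\gamma^i$ define
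\[
\varphi\big(\gamma^i(s)+d\,n_i(s)\big)=\int_0^sZ_i\cdot\tau_i+d\,Z_i(s)\cdot n_i(s).
\]
Since $Z_i'$ is tangent to the arc, differentiation gives
\[
\nabla\varphi=Z_i(s),\qquad \nabla^2\varphi=\frac{f_i}{1-k_id}\,\tau_i\otimes\tau_i .
\]
Near $O$ all three definitions agree with $x_1-t$, and near each $P^i$ the function is constant. So $\varphi$ extends from a neighborhood of the triod to a smooth function of $x-t\ee$, admissible in \eqref{id}.

By \eqref{defect} and Lemma \ref{decay}, $\int\eps|\nabla^2\varphi(\nabla u,\nabla u)|\le C\int\mathcal D+O(\eps^\infty)=o(\eps)$. Integrating \eqref{id} over $[0,1]$ therefore leaves
\begin{equation}\label{solv}
\int_0^1\!\!\int_\Omega F\,e(v)=o(\eps),\qquad F=G\,(\Delta\varphi+\partial_1\varphi).
\end{equation}

We evaluate this with Lemma \ref{expand}. We have $F(O)=1$ and, since $n_i\cdot\ee=k_i$,
\[
(1-k_id)F=G(\gamma^i)\exp(k_id)\,\big(f_i+(1-k_id)\,Z_i\cdot\ee\big).
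\]
At $d=0$ this equals $G(f_i+Z_i\cdot\ee)=\partial_s(G\,Z_i\cdot\tau_i)$. So the terms of order one add up to $-\sum\sigma_i\,\ee\cdot R_\theta\bar\tau_i$, which is zero by \eqref{young}. The $d$-derivative at $d=0$ is $Gk_if_i=k_i(O)f_i$. Thus \eqref{solv} says that
\[
\kappa+\sum_i\mu_i\,k_i(O)\int f_i\,ds=0 .
\]
Since $k_i\neq0$, the constant 1 and the two components of $\tau_i$ are linearly independent functions of $s$. The three numbers $\int f_i\,ds$ can therefore be prescribed freely while keeping $\int f_i\tau_i\,ds=-\ee$. Hence $\kappa=\mu_1=\mu_2=\mu_3=0$. \qed

\medskip\noindent{\bf Proof of Corollary \ref{cor1}.}
Fix $\delta>0$. By Theorem \ref{main}, for small $\eps$ the sets in question lie in $\{D<\delta\}$. Conversely, every point of $\calT(t)$ has in its $\delta$-neighborhood a path in $\Omega$ whose ends lie in different regions and in $\{D\ge\delta'\}$. By compactness, $\delta'>0$ can be taken independent of the point and of $t$. For small $\eps$, $u_\eps$ is close to different wells at the two ends, so $[u_\eps]\ge\beta$ somewhere on the path. \qed

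\medskip\noindent{\bf Proof of Corollary \ref{cor2}.}
The profiles $u_*(\cdot-y_0)$ and $\zeta_i(\cdot-y_0\cdot\bar n_i)$ satisfy the same hypotheses as $u_*$ and $\zeta_i$. This translation adds $\sigma_i\,y_0\cdot\bar n_i$ to $\mu_i$, which proves (a). It leaves $\kappa$ unchanged, as does the rescaling from $(W_0,U)$ to $(W,u_*)$. So for (b) it suffices to check the hypotheses and show that $\kappa\ne0$ for $(W_0,U)$. The formulas for $U$ below also appear in \cite{G}. Here a bar denotes complex conjugation.

We have $\nabla W_0(u)=2|u|^2u-\overline u^{\,2}-u$. Its zeros are the local maximum $0$, the three saddles $-c_j/2$, and the points $c_j$, where $W_0=0$ and $\nabla^2W_0=3I$. Hence $\frac23W_0$ satisfies (W1)--(W4).

Write $u=(\alpha-\frac12,\beta)$ and $\Psi=\frac13\beta(\frac94-\alpha^2-\beta^2)$. Expanding gives
\[
2W_0=|\nabla\Psi|^2+\tfrac29\alpha^2(3-2\alpha)^2+\tfrac89\alpha^2\beta^2 .
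\]
So the weighted length of any path is at least the increment of $\Psi$, with equality on the segment $\alpha=0$, $|\beta|\le\sqrt3/2$. By symmetry, all three segments between the wells are shortest paths.

Next, $U=\sum p_jc_j$, where the weights $p_j$ have sum 1 and are proportional to $\exp(c_j\cdot y)$. In a sector around the direction $c_i+c_{i+1}$ the third weight is exponentially small in $|y|$. Between these sectors two weights are. This gives the required asymptotics, with
\[
\zeta_i(z)=\tfrac12(c_i+c_{i+1})+\tfrac12(c_{i+1}-c_i)\tanh(\sqrt3\,z/2).
\]

The matrix $\nabla U=\sum p_j\,c_j\otimes c_j-U\otimes U$ is the covariance of three noncollinear points, so it is positive definite. Since $c_j^2=\overline{c_j}$, it acts by
\[
h\mapsto\tfrac12(1-|U|^2)\,h+\tfrac12(\overline U-U^2)\,\overline h .
\]
As $U$ is a gradient, $\Delta U=\nabla\dv U=\nabla(1-|U|^2)=-2(\nabla U)U=\nabla W_0(U)$.

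Finally put $a_1=1-|U|^2$ and $a_2=|\overline U-U^2|$. The eigenvalues of $\nabla U$ are $(a_1\pm a_2)/2$, and $W_0(U)=a_1^2/3+a_2^2/6$. Therefore
\[
\tfrac12|\nabla U|^2-W_0(U)=-\tfrac1{12}(a_1^2-a_2^2)=-\tfrac13\det\nabla U<0 .
\]
So $\kappa<0$, and Theorem \ref{obs} gives (b). \qed

\section{Further Comments}\label{fin}

Three questions are left open.
\begin{enumerate}
\item {\bf A corrected approximation.} Theorem \ref{obs} suggests centering the profiles so that $\mu_i=0$, and perturbing the angle condition by a term proportional to $\eps\kappa O'$. We do not know whether \eqref{claim} holds for the resulting $v_\eps$ when the profiles are nondegenerate. Also, Theorem \ref{obs} does not cover $\frac12<\rho\le\frac23$; \cite{S} claims \eqref{claim} for every $\rho\in(\frac12,1)$.
\item {\bf Rates.} The compactness argument in Section \ref{pf1} gives no rate for the convergence of the interfaces. For their class of potentials, Fischer and Marveggio \cite{FM} obtain $O(\eps^{1/2})$ in $L^1$.
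\item {\bf Less regular triods.} Lemma \ref{fields} uses smoothness up to $t=0$ and transversality at $\partial\Omega$. Triods tangent to the boundary, or starting with the wrong angles, are not treated here.
\end{enumerate}

\end{document}
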